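\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{question}[theorem]{\bf Question}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A threshold for the Wold-type decomposition]{A threshold for the Wold-type decomposition of $m$-concave expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavan and Stochel obtained a Wold-type decomposition and a Berger-Shaw-type theorem under a hyponormality assumption on the Cauchy dual. For $m$-concave expansions we replace that assumption by a condition on singular numbers. If $s_k(T^*T-I)\le\nu_k/k$, where $\{\nu_k\}$ is nondecreasing and $\sum k^{-1}\nu_k^{1-m/2}=\infty$, then $T$ and all its restrictions admit Shimorin's Wold-type decomposition. This answers Shimorin's question affirmatively, for every $m$, when $\ker T^*$ is finite dimensional. The series condition is optimal for even $m$, and optimal up to a power of $\log k$ for odd $m$. We also prove a Berger-Shaw-type theorem without hyponormality, and show that a weakly concave operator need not admit Shimorin's decomposition.
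\end{abstract}
\maketitle

\section{Introduction}
Hilbert spaces are complex and separable, and $\mathcal B(\hh)$ is the algebra of bounded operators on $\hh$. We write $\mathbb D$ for the open unit disc, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. The $k$th \emph{singular number} $s_k(X)$ of an operator $X$ is the infimum of the norms of its restrictions to subspaces of codimension less than $k$. We use freely the min-max principle and the inequalities
\[
s_{k+l-1}(X+Y)\le s_k(X)+s_l(Y),\qquad s_{k+l-1}(XY)\le s_k(X)s_l(Y).
\]
The letter $C$ denotes positive constants that do not depend on the running indices.

An operator $T\in\mathcal B(\hh)$ is an \emph{expansion} if $\Delta:=T^*T-I\ge0$. Its \emph{Cauchy dual} is then $T':=T(T^*T)^{-1}$, and $L:=T'^*$ is a contractive left inverse of $T$. Put
\[
\hh_u:=\bigcap_{n\ge0}T^n\hh,\qquad \mathcal N:=\bigvee_{n\ge0}T^n(\ker T^*).
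\]
We call $T$ \emph{analytic} if $\hh_u=\{0\}$, and say that it has the \emph{wandering subspace property} if $\mathcal N=\hh$. It admits the \emph{Wold-type decomposition} \cite{Sh} if $\hh_u$ reduces $T$ to a unitary operator and $\hh=\hh_u\oplus\mathcal N$. With
\[
B_m(T):=\sum_{k=0}^m(-1)^k\binom mkT^{*k}T^k,
\]
$T$ is \emph{$m$-concave} if $(-1)^mB_m(T)\le0$, and an \emph{$m$-isometry} if $B_m(T)=0$. Every $m$-isometry is an $(m+1)$-isometry.

Concave, that is $2$-concave, operators admit the Wold-type decomposition (see \cite{Ri} and \cite[Theorem 3.6]{Sh}). Shimorin asked whether the same holds for $m$-concave expansions with $m\ge3$ \cite[p.~185]{Sh}. Expansivity cannot be omitted \cite{ACT}. Sufficient conditions in the form of further operator inequalities appear in \cite[Theorem 3.8]{Sh} and \cite[Theorem 5.7]{GGR}.

With this problem in view, Chavan and Stochel \cite{CS} introduced \emph{weakly concave} operators. These are the expansions with spectrum in $\overline{\mathbb D}$ for which $T'|_{T'\hh}$ is hyponormal. Their main result \cite[Theorem 1.2]{CS} splits such an operator as $U\oplus S$, where $U$ is unitary and $S$ has the wandering subspace property. The hyponormality assumption already fails for some $3$-isometric weighted shifts \cite[Example 3.5]{CS}.

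Shimorin's question has recently been answered in the negative, by Kujur \cite{Ku} for $m\ge4$ and by Suciu \cite[Proposition 3.1]{Su} for $m=3$. Suciu also proved the positive result closest to ours \cite[Theorem 2.2]{Su}: a $3$-concave expansion with $\dim\ker T^*<\infty$ admits the Wold-type decomposition on every invariant subspace. Our main theorem covers every order and allows $\ker T^*$ to be infinite dimensional.

\begin{theorem}\label{main}
Let $m\ge3$ and let $T$ be an $m$-concave expansion. Suppose that $s_k(T^*T-I)\le\nu_k/k$ for all $k\ge1$, where $\{\nu_k\}$ is a nondecreasing sequence of positive numbers with
\begin{equation}\label{series}
\sum_{k=1}^\infty\frac1{k\,\nu_k^{m/2-1}}=\infty .
\end{equation}
Then the restriction of $T$ to any closed invariant subspace admits the Wold-type decomposition.
\end{theorem}

For $m=2$ the condition \eqref{series} is void, in agreement with the theorem of Richter and Shimorin. If $\dim\ker T^*<\infty$, then $\{\nu_k\}$ can be taken constant (Lemma~\ref{growth}(iv)). This gives the following.

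\begin{corollary}\label{finite}
For every $m\ge3$, an $m$-concave expansion with $\dim\ker T^*<\infty$, in particular a finitely cyclic one, admits the Wold-type decomposition on every closed invariant subspace.
\end{corollary}

The next theorem shows that \eqref{series} is the exact threshold when $m$ is even.

\begin{theorem}\label{sharp}
{\rm(i)} Let $m\ge4$ be even. Let $\{\nu_k\}$ be positive and nondecreasing, with $\{\nu_k/k\}$ nonincreasing, and suppose that the series in \eqref{series} converges. Then there is an analytic expansive $m$-isometry $T$ without the wandering subspace property such that $s_k(T^*T-I)=O(\nu_k/k)$.

{\rm(ii)} For every $\theta>3$ there is an analytic expansive $3$-isometry $T$ without the wandering subspace property such that $s_k(T^*T-I)=O((\log k)^\theta/k)$.
\end{theorem}

Consequently, for each $m\ge3$, membership of $T^*T-I$ in the Schatten $p$-class forces the Wold-type decomposition if and only if $p\le1$. For odd $m$ we do not determine the exact power of the logarithm (see Question~\ref{odd}).

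The Berger-Shaw-type theorem \cite[Theorem 1.3]{CS} concerns analytic finitely cyclic weakly concave operators. For $m$-concave expansions, hyponormality and analyticity can both be dropped, and the conclusion can be strengthened.

\begin{theorem}\label{bst}
Let $m\ge3$ and let $T$ be an $m$-concave expansion with $N:=\dim\ker T^*<\infty$. Then for $S\in\{T,T'\}$ we have $s_k([S^*,S])=O(k^{-2})$, and for all polynomials $p,q$ in $z$ and $\bar z$,
\[
\operatorname{tr}\,[p(S,S^*),q(S,S^*)]=\frac N\pi\int_{\mathbb D}\Big(\frac{\partial p}{\partial\bar z}\frac{\partial q}{\partial z}-\frac{\partial p}{\partial z}\frac{\partial q}{\partial\bar z}\Big)\,dA .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{main} does not contain \cite[Theorem 1.2]{CS}, because a weakly concave operator need not satisfy its hypotheses. Its conclusion is stronger, since the summand $S$ is also analytic. That stronger conclusion is false for general weakly concave operators (Example~\ref{strip}). \hfill$\diamondsuit$
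\end{remark}

Three ingredients below have precedents in \cite{Su}: the estimate of $T$ on the ranges of its powers, the use of determinants to show that the compression of $T$ to $\mathcal N^\perp$ is unitary, and the construction of examples from an input-state recursion with a limit functional. The count of codimensions in \cite{Su} requires $\dim\ker T^*<\infty$. We replace it by Proposition~\ref{key}, which we combine with a lower bound for Toeplitz determinants.

Section~\ref{S2} contains the estimates for orbits, and Section~\ref{S3} the examples that prove Theorem~\ref{sharp}. The determinant bound is established in Section~\ref{S4}. Theorems~\ref{main} and \ref{bst} are proved in Section~\ref{S5}. Section~\ref{S6} returns to weakly concave operators.

\section{Orbits of $m$-concave expansions}\label{S2}
In this section $m\ge3$ and $T$ is an $m$-concave expansion. Set
\[
\delta(x):=\inp{\Delta x}{x},\qquad \Sigma_n(x):=\|T^nx\|^2-\|x\|^2=\sum_{j=0}^{n-1}\delta(T^jx).
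\]
The operator $E:=I-TL$ is the orthogonal projection onto $\ker T^*$. This gives the identity underlying \cite{Ri} and \cite{Ol}:
\begin{equation}\label{energy}
\|x\|^2-\|Lx\|^2=\|Ex\|^2+\delta(Lx),\qquad x\in\hh .
\end{equation}
We begin with a classical property of convex sequences of higher order.

\begin{lemma}\label{interp}
Let $x\in\hh$ and $b_j:=\delta(T^jx)$. Let $p$ be the polynomial of degree at most $m-2$ that interpolates $b$ at $m-1$ distinct nonnegative integers, and let $j\ge0$ be an integer. Then $b_j\le p(j)$ if the number of nodes exceeding $j$ is even, and $b_j\ge p(j)$ if it is odd.
\end{lemma}
\begin{proof}
By $m$-concavity, the divided differences of $b$ of order $r:=m-1$ at consecutive integers are nonpositive. If $t_0<\dots<t_r$ and $t\in(t_0,t_r)$ is a further integer, then
\[
(t_r-t_0)\,b[t_0,\dots,t_r]=(t-t_0)\,b[t_0,\dots,t_{r-1},t]+(t_r-t)\,b[t,t_1,\dots,t_r].
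\]
By induction on $t_r-t_0$, all divided differences of order $r$ are nonpositive. If $t_1,\dots,t_r$ are the nodes and $j$ is not one of them, then $b_j-p(j)=b[t_1,\dots,t_r,j]\prod_i(j-t_i)$, and the assertion follows.
\end{proof}

\begin{lemma}\label{growth}
For $x\in\hh$ and integers $j,k,n\ge0$ and $h\ge1$, the following hold:
\begin{enumerate}
\item[(i)] $\delta(T^jx)\le C(1+j/h)^{m-2}\max_{0\le i<m}\delta(T^{ih}x)$; in particular $\|T^n\|$ grows at most polynomially,
\item[(ii)] $\delta(T^kx)\le C(k+1)^{-1}\|T^kx\|^2$,
\item[(iii)] $\Sigma_n(T^kx)\le Cn(k+1)^{-1}\|T^{k+n}x\|^2$,
\item[(iv)] if $\dim\ker T^*<\infty$, then $s_k(\Delta)=O(1/k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Delete the first or the last of the points $0,h,\dots,(m-1)h$, so that an even number of the remaining ones exceed $j$. Then apply Lemma~\ref{interp} and Lagrange's formula.

(ii) We may assume that $k\ge m$. Let $h=\lfloor k/m\rfloor$. For $0\le t<h$, part (i) applied to $T^tx$ gives $\delta(T^kx)\le C\sum_{i<m}\delta(T^{t+ih}x)$. Summing over $t$, we get $h\,\delta(T^kx)\le C\Sigma_k(x)\le C\|T^kx\|^2$.

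(iii) Sum (ii) over $k,\dots,k+n-1$ and use expansivity.

(iv) The space $T^k\hh$ has codimension $k\dim\ker T^*$, so this follows from (ii).
\end{proof}

The next estimate bounds the growth of a vector under $T$ by the loss of norm along a short piece of an $L$-orbit.

\begin{proposition}\label{key}
Suppose that $\Delta$ is compact. There is a constant $C_*$ with the following property. Let $k,h\ge1$ be integers with $C_*hs_k(\Delta)\le1$, and put $g=(m-1)h$. Then there is a subspace $\mathcal M$ of codimension at most $(m-1)(k-1)$ such that for $x\in\mathcal M$ and $n\ge h$,
\[
\Sigma_n(L^gx)\le C_*\Big(\frac nh\Big)^{m-1}\Big(\|x\|^2-\|L^gx\|^2+h\sum_{i=0}^{m-1}\delta(L^{ih}x)\Big).
\]
\end{proposition}
\begin{proof}
For $x\in\hh$ put $z=L^gx$, $\eta=\|x\|^2-\|z\|^2$ and
\[
y_j=L^{g-j}x-T^jz,\qquad 0\le j\le g.
\]
Then $y_0=0$, while $Ly_j=y_{j-1}$ and $Ey_j=EL^{g-j}x$ for $j\ge1$. Also $\delta(y_l)\le2\delta(L^{g-l}x)+2\delta(T^lz)$. Iterating \eqref{energy}, first for $y_j$ and then for $x$, we obtain
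\begin{equation}\label{yj}
\|y_j\|^2=\sum_{l=1}^j\|EL^{g-l}x\|^2+\sum_{l=0}^{j-1}\delta(y_l)\le2\eta+2\Sigma_g(z).
\end{equation}

Write $s=s_k(\Delta)$ and choose a subspace $\mathcal M_0$ of codimension less than $k$ on which $\delta(y)\le s\|y\|^2$. Let $\mathcal M$ consist of those $x$ for which $y_{ih}\in\mathcal M_0$ for $i=1,\dots,m-1$. Its codimension is at most $(m-1)(k-1)$. For $x\in\mathcal M$ put $\mu=\max_{0\le i<m}\delta(T^{ih}z)$. Since $T^{ih}z=L^{g-ih}x-y_{ih}$, we get from \eqref{yj}
\[
\mu\le2\sum_{i=0}^{m-1}\delta(L^{ih}x)+4s\big(\eta+\Sigma_g(z)\big).
\]
By Lemma~\ref{growth}(i),
\begin{equation}\label{mu}
\Sigma_n(z)\le C(n/h)^{m-1}h\mu,\qquad n\ge h .
\end{equation}
In particular $\Sigma_g(z)\le C_1h\mu$, where $C_1\ge1$ depends only on $m$. If $8C_1hs\le1$, the term $4s\Sigma_g(z)$ is at most $\mu/2$. Hence $h\mu\le4h\sum_i\delta(L^{ih}x)+\eta$, and \eqref{mu} finishes the proof.
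\end{proof}

\section{Examples}\label{S3}
Both parts of Theorem~\ref{sharp} come from one scheme, adapted from \cite[Section 3]{Su}. Let $\G$ be a vector space, let $\Lambda$ be a set of positive integers, and let $u_i$, $i\in\Lambda$, be linear functionals on $\G$. Let $b_i\colon\G\to[0,\infty]$, $i\in\mathbb Z$, be sums of squared moduli of linear functionals. For $n\in\mathbb Z$ put
\begin{gather*}
\|v\|_{(n)}^2=\sum_{i\in\Lambda}|u_i(v)|^2+\sum_{i>n}b_i(v),\\
\G_n=\{v\in\G\colon \|v\|_{(n)}<\infty,\ u_i(v)=0\text{ for }i<n\}.
\end{gather*}

\begin{lemma}\label{scheme}
Assume that
\begin{enumerate}
\item[(a)] each $\G_n$ is a Hilbert space, and $b_n(v)\le C\|v\|_{(n)}^2$ for $v\in\G_n$, $n\in\mathbb Z$,
\item[(b)] for $v\in\G_n$, $b_i(v)$ is a polynomial of degree at most $m-2$ in $i\le n$,
\item[(c)] $\bigcap_n\G_n=\{0\}$,
\item[(d)] for $n\in\Lambda$ there is $e_n\in\G$ with $u_n(e_n)=1$, $u_i(e_n)=0$ for $i\ne n$, and $b_i(e_n)=0$ for $i>n$,
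\item[(e)] some nonzero bounded linear functional $F$ on $\G_0$ annihilates all $e_n$.
\end{enumerate}
Let $T$ act on $\hh=\bigoplus_{n\in\mathbb Z}\G_n$ by the inclusions $\G_n\to\G_{n-1}$. Then $T$ is an analytic expansive $m$-isometry without the wandering subspace property, and the quadratic form of $\Delta$ is $\bigoplus_n b_n|_{\G_n}$.
\end{lemma}
\begin{proof}
For $v\in\G_n$ we have $\|T^jv\|^2=\|v\|_{(n)}^2+\sum_{n-j<i\le n}b_i(v)$. This identifies $\Delta$, and by (a) and (b), $T$ is a bounded expansive $m$-isometry. The $n$th component of $T^j\hh$ is $\G_{n+j}$, so $T$ is analytic by (c).

If $n\notin\Lambda$, then $\G_{n+1}=\G_n$. If $n\in\Lambda$, then $\G_{n+1}$ is the kernel of the functional $u_n=\inp{\cdot}{e_n}_{(n)}$ on $\G_n$. Thus $\ker T^*$ is spanned by the vectors $e_n\in\G_n$. The zeroth component of $\mathcal N$ is therefore the closed span of the $e_n$ in $\G_0$, and it is proper by (e).
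\end{proof}

\begin{example}[Proof of Theorem~\ref{sharp}(i)]
Write $m=2r+2$ and normalize $\nu_1=1$. For $i\ge1$ put
\[
g_i=i/\nu_i,\qquad \eta_i=(i\nu_i^r)^{-1/2},\qquad \lambda_i=\sum_{j=1}^i\binom{i-j+r}{r}\eta_j,
\]
and let $\eta_i=\lambda_i=0$ for $i\le0$. Then $g_i\in[1,i]$ is nondecreasing, and $\{\eta_i\}_{i\ge1}$ is decreasing and square summable. Moreover $\partial^{r+1}\lambda=\eta$, where $\partial\lambda_i=\lambda_i-\lambda_{i-1}$. Since $\eta$ decreases,
\[
i^{r+1}\eta_i\le i^r\sum_{j\le i+1}\eta_j\le C\lambda_i,\qquad \lambda_{i+1}-\lambda_i\le Ci^{r-1}\sum_{j\le i+1}\eta_j\qquad(i\ge1).
\]
Hence $\kappa_i:=(\lambda_{i+1}-\lambda_i)/\lambda_i\le C/i$.

Let $\nabla a_i=a_i-a_{i+1}$ and $\Lambda=\{1,2,\dots\}$. Let $\G$ consist of the triples $v=(\{a_i\}_{i\in\mathbb Z},\{c_i\}_{i\in\mathbb Z},\{u_i\}_{i\ge1})$ such that
\begin{equation}\label{rec}
\nabla^ra_i=c_{i+1}+g_i^{-r}u_i,\qquad c_i=c_{i+1}-\kappa_ig_i^{-r}u_i,\qquad i\in\mathbb Z,
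\end{equation}
where the terms containing $u_i$ are absent for $i\le0$. Put $b_i(v)=|a_i|^2$.

The first relation expresses $c_{i+1}$ through $a_i,\dots,a_{i+r}$ and $u_i$, and \eqref{rec} can be solved downwards in $i$. Hence every coordinate is a bounded functional on $\G_n$, and $\G_n$ is a Hilbert space. If $v\in\G_n$, then $\nabla^ra_i=c_n$ for $i<n$, so $a_i$ is a polynomial of degree at most $r$ in $i\le n$. This gives (b). It also gives (c), since a polynomial that is square summable at $+\infty$ vanishes. For (d), take $a_i=c_i=0$ for $i>n$ and solve \eqref{rec} downwards.

Next we estimate $b_n$. If $p$ is a polynomial of degree at most $r$ and $h\ge1$ is an integer, then
\begin{equation}\label{poly}
|p(n)|^2\le\frac Ch\sum_{n<i\le n+(r+1)h}|p(i)|^2 .
\end{equation}
To see this, interpolate at $n+t,n+t+h,\dots,n+t+rh$ and average over $t=1,\dots,h$. Let $n\ge1$, $v\in\G_n$, $h=\lceil g_n\rceil$ and $M=n+(r+1)h$. For $i\ge n$ we have $g_i\ge h/2$ and $h\kappa_i\le C$, so \eqref{rec} yields
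\[
\sum_{n\le i<M}|\nabla^ra_i-c_M|\le Ch^{-r}\sum_{n\le i<M}|u_i|\le Ch^{1/2-r}\|v\|_{(n)} .
\]
Let $p$ be the polynomial with $\nabla^rp=c_M$ and $p(i)=a_i$ for $M\le i<M+r$. Summing $r$ times, we get $|a_i-p(i)|\le Ch^{-1/2}\|v\|_{(n)}$ for $n\le i\le M$. Together with \eqref{poly}, this gives
\[
b_n(v)\le C\frac{\nu_n}{n}\|v\|_{(n)}^2 .
\]
For $n\le-(r+1)$, we apply \eqref{poly} to $a$ itself, which is a polynomial for $i\le0$, and obtain $b_n(v)\le C|n|^{-1}\|v\|_{(n)}^2$. The finitely many remaining forms $b_n$ are bounded. Thus (a) holds. Since each $b_n$ has rank at most one, $s_k(\Delta)=O(\nu_k/k)$.

It remains to check (e). The functional $F(v)=\sum_{i\ge0}\eta_{i+1}a_i$ is bounded on $\G_0$. By \eqref{rec},
\[
\lambda_{i+1}c_{i+1}-\lambda_ic_i=(\lambda_{i+1}-\lambda_i)\nabla^ra_i,\qquad i\in\mathbb Z .
\]
For $v=e_n$, sum these identities over $i$. The left side telescopes to $0$, and $r$ summations by parts turn the right side into $F(e_n)$. Finally, put
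\[
a_i=0,\qquad c_i=1/\lambda_i,\qquad u_i=-g_i^r/\lambda_{i+1}\qquad(i\ge1),
\]
and extend by \eqref{rec}. Since $|u_i|\le Cg_i^r/(i^{r+1}\eta_i)=C\eta_i$, this defines $v\in\G_0$. We have $a_0=c_1=1/\eta_1$, so $F(v)=1$. \hfill$\diamondsuit$
\end{example}

\begin{example}[Proof of Theorem~\ref{sharp}(ii)]
Let $\gamma=1/\theta<1/3$ and choose $\alpha>1/2$ with $2\alpha+3\gamma<2$. Put
\[
g_p=\lceil e^{p^\gamma}\rceil\quad(p\ge1),\qquad \lambda_p=(p+1)^\alpha e^{p^\gamma}\quad(p\ge0).
\]
Let $n_0=-\infty$, $n_1=1$, $n_{p+1}=n_p+g_p$ and $\Lambda=\{n_p\colon p\ge1\}$. On the space $\G$ of all sequences $v=\{c_p\}_{p\ge0}$ define
\begin{gather*}
w_p=\frac{\lambda_pc_p-\lambda_{p-1}c_{p-1}}{\lambda_p-\lambda_{p-1}},\qquad u_{n_p}=g_p(w_p-c_p)\qquad(p\ge1),\\
b_i(v)=(n_{q+1}-i)|c_q|^2+\sum_{p>q}g_p|w_p|^2\qquad(n_q<i\le n_{q+1},\ q\ge0).
\end{gather*}
Then $c_{p-1}=c_p-\kappa_pu_{n_p}/g_p$, where $\kappa_p=\lambda_p/\lambda_{p-1}-1$ is bounded.

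Let $n_q<n\le n_{q+1}$ and $v\in\G_n$. Then $c_0=\dots=c_q$ and $w_p=c_q$ for $1\le p\le q$. So the formula for $b_i(v)$, with this $q$, holds for all $i\le n$, and (b) follows with $m=3$. Furthermore,
\[
\|v\|_{(n)}^2=\binom{n_{q+1}-n}2|c_q|^2+\sum_{p>q}\Big(|u_{n_p}|^2+\binom{g_p}2|c_p|^2+(n_p-n)g_p|w_p|^2\Big).
\]
Both $g_p^2|w_p|^2$ and $g_p^2|c_{p-1}|^2$ are at most $C(g_p^2|c_p|^2+|u_{n_p}|^2)$. With $t_p:=n_{p+1}-n=g_p+(n_p-n)$, we therefore have
\begin{equation}\label{bessel}
t_{q+1}^2|c_q|^2+\sum_{p>q}t_pg_p|w_p|^2\le C\|v\|_{(n)}^2,\qquad b_n(v)\le t_{q+1}|c_q|^2+\sum_{p>q}g_p|w_p|^2 .
\end{equation}
All coordinates are thus bounded functionals on $\G_n$, and (a) follows. A constant sequence of finite norm is zero, which gives (c). For (d), let $e_{n_p}$ equal $-\kappa_p/g_p$ in the places $0,\dots,p-1$ and $0$ elsewhere.

Let $J\ge2$. By \eqref{bessel}, $b_n(v)\le CJ^{-1}\|v\|_{(n)}^2$ on a subspace of $\G_n$ whose codimension is at most twice the number of $p$ with $n\le n_p$ and $g_p+(n_p-n)\le J$. There are at most $J(\log J)^\theta$ such pairs $(p,n)$ in all. Hence $s_k(\Delta)=O((\log k)^\theta/k)$.

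Finally, $\lambda_p-\lambda_{p-1}\le Cp^{\alpha+\gamma-1}e^{p^\gamma}$ and $p^{1-\gamma}e^{p^\gamma}\le Cn_{p+1}$. Therefore
\[
\sum_{p\ge1}\frac{(\lambda_p-\lambda_{p-1})^2}{n_{p+1}g_p}\le C\sum_{p\ge1}p^{2\alpha+3\gamma-3}<\infty .
\]
By \eqref{bessel} with $n=0$, the functional
\[
F(v)=\lambda_0c_0+\sum_{p\ge1}(\lambda_p-\lambda_{p-1})w_p=\lim_{p\to\infty}\lambda_pc_p
\]
is bounded on $\G_0$. It annihilates every $e_{n_p}$. For $v=\{1/\lambda_p\}$ all $w_p$ vanish, and $\|v\|_{(0)}^2\le C\sum_p(p+1)^{-2\alpha}<\infty$. Since $F(v)=1$, (e) holds. \hfill$\diamondsuit$
\end{example}

\section{A determinant dichotomy}\label{S4}
For an invertible $A\in\mathcal B(\kk)$ and $x,d\in\kk$, consider the Toeplitz matrices
\[
M_n=M_n(A;x,d):=\big(\inp{A^{i-j}x}{d}\big)_{i,j=1}^n .
\]

\begin{theorem}\label{dich}
Let $A\in\mathcal B(\kk)$ be an invertible expansion. Then either $A$ is unitary, or there are $x,d\in\kk$ and $\rho>1$ such that
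\begin{equation}\label{det}
\det(I+|M_n|)\ge\rho^n,\qquad n\ge1 .
\end{equation}
\end{theorem}
\begin{proof}
Suppose that $A$ is not unitary. Then $\|A\|>1$, so there are unit vectors $u,v$ with $\rho:=|\inp{Au}{v}|>1$. Let $R=A^{-1}$, $D=(I-R^*R)^{1/2}$ and $D_*=(I-RR^*)^{1/2}$. The characteristic function
\[
\Theta(z)=-R^*+zD(I-zR)^{-1}D_*=\sum_{k\ge0}\Theta_kz^k
\]
of the contraction $R^*$ satisfies $\|\Theta(z)\|\le1$ on $\mathbb D$ \cite[Chapter VI]{SF}. Hence the upper triangular matrix $U_n$ with entries $\inp{\Theta_{j-i}u}{v}$, $1\le i\le j\le n$, is a contraction.

Put $x=AD_*u$ and $d=Dv$. For $k\ge1$,
\[
\inp{A^{-k}x}{d}=\inp{DR^{k-1}D_*u}{v}=\inp{\Theta_ku}{v}.
\]
Since $RD=D_*R$, we have $DAD_*=D^2A=A-R^*$, so $\inp xd=\inp{Au}v+\inp{\Theta_0u}v$. Thus $M_n-U_n$ is lower triangular, with constant diagonal $\inp{Au}{v}$. It follows that
\[
\rho^n=\prod_{k=1}^ns_k(M_n-U_n)\le\prod_{k=1}^n\big(1+s_k(M_n)\big).\qedhere
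\]
\end{proof}

\begin{corollary}\label{test}
Let $A\in\mathcal B(\kk)$ be an invertible expansion such that $\|A^n\|$ grows at most polynomially. Suppose that for all $x,d\in\kk$ there are positive integers $q,k_0$, a number $\gamma>0$ and numbers $\varepsilon_n\to0$, where $n$ runs over an infinite set of positive integers, such that
\[
s_{qk}(M_n)\le\varepsilon_n(n/k)^\gamma,\qquad k_0\le k\le n .
\]
Then $A$ is unitary.
\end{corollary}
\begin{proof}
The norms $\|M_n\|$ grow at most polynomially. Along the given set,
\[
\log\det(I+|M_n|)\le qk_0\log(1+\|M_n\|)+qn\int_0^1\log(1+\varepsilon_nt^{-\gamma})\,dt=o(n).
\]
This rules out \eqref{det}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{bst}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypotheses pass to restrictions, because the defect $\Delta$ of a restriction is a compression of the original one. By \cite[Proposition 3.4]{Sh}, the subspace $\hh_u$ of an $m$-concave expansion reduces it to a unitary operator. So it suffices to assume that $T$ is analytic and to show that $\kk:=\hh\ominus\mathcal N$ is zero. Note that $\Delta$ is compact, since otherwise $\inf\nu_k/k>0$ and the series in \eqref{series} converges.

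\emph{Step 1: the compression to $\kk$.} Let $\Pi$ be the orthogonal projection onto $\kk$, and put $A=\Pi T|_\kk$ and $R=\Pi L|_\kk$. As $\mathcal N$ is invariant for $T$ and $L$, we have $\Pi T=A\Pi$ and $\Pi L=R\Pi$. From $LT=I$ and $\Pi(I-TL)=0$ we get $R=A^{-1}$. Hence $A$ is an invertible expansion, $\|A^n\|\le\|T^n\|$, and
\begin{equation}\label{toep}
\inp{A^{i-j}x}d=\inp{T^iL^jx}d,\qquad x,d\in\kk,\ i,j\ge0 .
\end{equation}
Suppose that $A$ is unitary. For $x\in\kk$ we then have $\|x\|=\|\Pi Lx\|\le\|Lx\|\le\|x\|$, so $Lx\in\kk$. Also $x=TLx$, because $x\perp\ker T^*$. Thus $\kk\subseteq T\kk$, and so $\kk\subseteq\hh_u=\{0\}$. It remains to verify the hypothesis of Corollary~\ref{test}.

Fix $x,d\in\kk$. From now on $n\ge m$ is a power of $2$, and the rows and columns of $M_n$ are indexed by $2n\le i,j<3n$. Let $Y\colon\mathbb C^n\to\hh$ have columns $L^jx$. Put $S=(T^{*3n}T^{3n}-I)^{1/2}$ and
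\[
\tau_n=\|L^nx\|^2-\|L^{4n}x\|^2 .
\]
The sum of the $\tau_n$ over the powers of $2$ is at most $2\|x\|^2$.

\emph{Step 2: the columns.} Choose $k_0$ with $C_*s_{k_0}(\Delta)\le1$. We claim that
\begin{equation}\label{SY}
s_{mk}(SY)^2\le C(n/k)^{m-1}\nu_n^{m-2}\tau_n,\qquad k_0\le k\le n .
\end{equation}
Let $h$ be the largest integer with $h\le n/m$ and $C_*hs_k(\Delta)\le1$. Then $h\ge1$ and $g:=(m-1)h<n$. Since $s_k(\Delta)\le\nu_n/k$, we have $n/h\le C\nu_nn/k$. Write $Y=L^gY_0$, where $Y_0$ has columns $L^{j-g}x$, and consider the positive form
\[
Q(c)=\|Y_0c\|^2-\|L^gY_0c\|^2+h\sum_{l=0}^{m-1}\delta(L^{lh}Y_0c),\qquad c\in\mathbb C^n .
\]
Its trace equals
\[
\sum_{2n\le j<3n}\Big(\|L^{j-g}x\|^2-\|L^jx\|^2+h\sum_{l=0}^{m-1}\delta(L^{j-g+lh}x)\Big).
\]
By \eqref{energy}, $\delta(L^tx)\le\|L^{t-1}x\|^2-\|L^tx\|^2$. Only such decrements with $n<t<3n$ are involved in the trace, each with total weight at most $g+mh$. So the trace is at most $2mh\tau_n$, and $Q(c)\le2mh\tau_nk^{-1}\|c\|^2$ on a subspace of codimension $k-1$. By Proposition~\ref{key},
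\[
\|SYc\|^2=\Sigma_{3n}(L^gY_0c)\le C(n/h)^{m-1}Q(c)
\]
on a subspace of codimension at most $(m-1)(k-1)$. Intersecting the two subspaces, we get $s_{mk}(SY)^2\le C(n/k)(n/h)^{m-2}\tau_n$. This proves \eqref{SY}.

\emph{Step 3: the rows.} Let $P_i$ be the orthogonal projection onto $T^i\hh$. Since $T$ is analytic, $P_i\to0$ strongly. For $2n\le i<3n$ put $v_i=L^iP_id$. Then $T^iv_i=P_id$ and $\|v_i\|\le\|P_nd\|$. With $S_i=(T^{*i}T^i-I)^{1/2}$, we have
\[
\inp{T^iy}d=\inp{T^iy}{T^iv_i}=\inp y{v_i}+\inp{S_iy}{S_iv_i},\qquad y\in\hh .
\]
As $S_i^2\le S^2$, there is a contraction $K_i$ with $S_i=K_iS$. The last term is then $\inp{Sy}{w_i}$, where $w_i=K_i^*S_iv_i$. Let $V$ and $W$ have columns $v_i$ and $w_i$. By \eqref{toep},
\begin{equation}\label{split}
M_n=V^*Y+W^*SY,\qquad \|V^*Y\|_1\le\|V\|_2\|Y\|_2\le n\|P_nd\|\,\|x\| .
\end{equation}

To estimate $W$, write $P_id=\sum_{l\ge0}d_l$, where $d_l=(P_{2^li}-P_{2^{l+1}i})d$. Then $L^id_l\in T^{(2^l-1)i}\hh$ and $T^iL^id_l=d_l$. Hence
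\[
\|S_iL^id_l\|^2=\Sigma_i(L^id_l)\le C2^{-l}\|d_l\|^2 .
\]
This is trivial for $l=0$, and follows from Lemma~\ref{growth}(iii) for $l\ge1$. By the triangle and Cauchy-Schwarz inequalities,
\[
\|w_i\|^2\le\|S_iv_i\|^2\le C\sum_{l\ge0}2^{-l/2}\|d_l\|^2\le C\tau_n^*,
\]
where
\[
\tau_n^*:=\sum_{l\ge0}2^{-l/2}\big(\|P_{2^{l+1}n}d\|^2-\|P_{2^{l+3}n}d\|^2\big).
\]
Thus $s_k(W)^2\le\|W\|_2^2/k\le C(n/k)\tau_n^*$. By telescoping, the sum of the $\tau_n^*$ over the powers of $2$ is finite.

\emph{Step 4: the choice of $n$.} By \eqref{SY}, \eqref{split} and the last estimate, for $k_0\le k\le n$,
\[
s_{(m+2)k}(M_n)\le s_k(V^*Y)+s_k(W)s_{mk}(SY)\le\varepsilon_n(n/k)^{m/2},
\]
where
\[
\varepsilon_n=\|P_nd\|\,\|x\|+C\nu_n^{m/2-1}\sqrt{\tau_n\tau_n^*}.
\]
Over the powers of $2$, the series $\sum\sqrt{\tau_n\tau_n^*}$ converges, whereas $\sum\nu_n^{1-m/2}$ diverges by \eqref{series} and Cauchy's condensation test. Hence $\varepsilon_n\to0$ along a subsequence. By Corollary~\ref{test}, $A$ is unitary, and the proof is complete.
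\end{proof}

\begin{proof}[Proof of Theorem~\ref{bst}]
Let $x\in\hh$, $b_j=\delta(T^jx)$, $k\ge4m$ and $h=\lfloor k/(2m)\rfloor$. By Lemma~\ref{growth}(ii), $\|T^{2k}x\|^2\le(1+C/k)^k\|T^kx\|^2$. The same estimate then gives
\[
0\le b_j\le Ck^{-1}\|T^kx\|^2,\qquad k/2\le j\le2k .
\]
Let $p_1$ interpolate $b$ at $k-(m-2)h,\dots,k-h,k$, and let $p_2$ interpolate it at $k-(m-3)h,\dots,k,k+h$. By Lemma~\ref{interp}, $p_2(k+1)\le b_{k+1}\le p_1(k+1)$. Both polynomials equal $b_k$ at $k$, so Lagrange's formula gives
\[
|\inp{B_2(T)T^kx}{T^kx}|=|b_{k+1}-b_k|\le Ck^{-2}\|T^kx\|^2 .
\]
The compression of $B_2(T)$ to $T^k\hh$ thus has norm at most $Ck^{-2}$. This space has codimension $kN$, so $s_k(B_2(T))=O(k^{-2})$. By Lemma~\ref{growth}(iv), also $s_k(\Delta^2)=O(k^{-2})$. Direct computation gives
\[
T^*[T^*,T]T=B_2(T)-\Delta^2,\qquad [T'^*,T']T'=-T'^*T'[T^*,T]T'T'^*T',
\]
the second identity being the one used in \cite[Section 5]{CS}. Since $TL=T'T^*=I-E$ and $E$ has finite rank, both self-commutators have singular numbers $O(k^{-2})$.

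We now use the theorem of Helton-Howe and Carey-Pincus (see \cite{HH} and \cite[Theorems 5.1 and 8.1]{CP}). If $[S^*,S]$ is of trace class, there is a compactly supported integrable function $g_S$ such that
\[
\operatorname{tr}\,[p(S,S^*),q(S,S^*)]=-\frac1\pi\int_{\mathbb C}\Big(\frac{\partial p}{\partial\bar z}\frac{\partial q}{\partial z}-\frac{\partial p}{\partial z}\frac{\partial q}{\partial\bar z}\Big)g_S\,dA,
\]
and $g_S(z)=\operatorname{ind}(S-zI)$ almost everywhere off the essential spectrum. As $\Delta$ is compact, $T$ and $T'$ are compact perturbations of the isometry $T(T^*T)^{-1/2}$, whose range has codimension $N$. So in both cases $g_S=-N\chi_{\mathbb D}$ almost everywhere.
\end{proof}

\section{Weakly concave operators revisited}\label{S6}
It is noted after \cite[Theorem 1.2]{CS} that the summand $S$ may fail to be analytic. We give a condition that excludes this, and then an example in which it happens.

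\begin{proposition}\label{wc}
Let $T$ be weakly concave with $\dim\ker T^*<\infty$, and suppose that $\|T^{2n}x\|\le C\|T^nx\|$ for all $x\in\hh$ and $n\ge1$. Then $T$ admits the Wold-type decomposition.
\end{proposition}
\begin{proof}
By \cite[Theorem 1.2]{CS}, we may assume that $\mathcal N=\hh$, and we must show that $\hh_u=\{0\}$. Since $L^n$ annihilates $T^j(\ker T^*)$ for $n>j$, we have $L^n\to0$ strongly. The operator $A=T|_{\hh_u}$ is an invertible expansion with inverse $L|_{\hh_u}$. So it is enough to show that $A$ is unitary.

By the hypothesis, there is $\gamma>0$ such that the norm of $T^n$ on $T^l\hh$ is at most $C(1+n/l)^\gamma$ for $l\ge1$. This space has codimension $l\dim\ker T^*$. Hence $s_k(A^{2n})\le s_k(T^{2n})\le C(n/k)^\gamma$ for $1\le k\le n$.

For $x,d\in\hh_u$ we have $M_n=X^*A^{2n}Y$, where $X$ and $Y$ have columns $(A^*)^{i-2n}d$ and $A^{-j}x$, with $n\le i,j<2n$. Since $\|X\|_2\le\sqrt n\,\|d\|$ and $\|Y\|_2\le\sqrt n\,\|L^nx\|$, we obtain
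\[
s_{3k}(M_n)\le C\|L^nx\|(n/k)^{\gamma+1},\qquad 1\le k\le n.
\]
Corollary~\ref{test} now applies.
\end{proof}

\begin{example}\label{strip}
There is a weakly concave operator $T$, with $T'$ subnormal and $\dim\ker T^*=1$, which does not admit the Wold-type decomposition.

For integers $j\ge2$ let $\Omega_j=\{w\colon0<\operatorname{Im}w<j\}$, and let $\omega_j$ be its harmonic measure at the point $i$. Give the Hardy space $H^2(\Omega_j)$ the norm of $L^2(\omega_j)$. These norms increase with $j$. Let $\hh$ be the Hilbert space of holomorphic functions on the upper half-plane with
\[
\|f\|^2:=\sum_{j\ge2}e^{-j}\|f\|_{H^2(\Omega_j)}^2<\infty .
\]
Multiplication by $\zeta(w)=(w-i)/(w+i)$ is an analytic subnormal contraction $H$ on $\hh$.

For $\lambda\in\mathbb D$, the function $|\zeta-\lambda|$ is bounded below on $\partial\Omega_j$, uniformly for large $j$. Hence
\[
Q_\lambda f=\frac{f-f(\zeta^{-1}(\lambda))}{\zeta-\lambda}
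\]
defines a bounded operator on $\hh$. In particular $H$ is left-invertible, with range $\{f\colon f(i)=0\}$. As $\inp f1$ is a constant multiple of $f(i)$, the space $\ker H^*$ consists of the constants.

Put $T=H(H^*H)^{-1}$. Then $T$ is an expansion, $T'=H$ and $T^*=Q_0$. Since $(I-\lambda Q_0)^{-1}=I+\lambda Q_\lambda$ for $\lambda\in\mathbb D$, the spectrum of $T$ lies in $\overline{\mathbb D}$. Thus $T$ is weakly concave. For any left-invertible operator, $\hh_u$ is the orthogonal complement of $\bigvee_nT'^n(\ker T^*)$, and the same holds with $T$ and $T'$ interchanged \cite[Proposition 2.7]{Sh}. So $\mathcal N=\hh$, and $\hh_u$ is the orthogonal complement of the polynomials in $\zeta$. It remains to see that these polynomials are not dense.

On the real line, $\omega_j$ has density
\[
\frac{\sin(\pi/j)}{2j\big(\cosh(\pi t/j)-\cos(\pi/j)\big)}\ge C^{-1}j^{-2}e^{-\pi|t|/j}.
\]
Taking $j=2+\lfloor\sqrt{|t|}\rfloor$, we see that $\sum_je^{-j}\omega_j$ has density at least $C^{-1}e^{-C\sqrt{|t|}}$ there. The logarithm of this function is integrable against $dt/(1+t^2)$. Hence there is an outer function $O$ such that $\|Op\|_{H^2}\le\|p\|$ for all polynomials $p$ in $\zeta$, where $H^2$ is the Hardy space of the half-plane. The closure of the polynomials therefore lies in the Smirnov class.

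The function $f(w)=e^{-iw/4}$ belongs to $\hh$, because $|f|^2\le e^{j/2}$ on $\Omega_j$. It is the reciprocal of a nonconstant singular inner function, so it is not in the Smirnov class. Thus $\hh_u\ne\{0\}$, although $\mathcal N=\hh$. \hfill$\diamondsuit$
\end{example}

We end with what remains open about the threshold. Let $\theta_m$ be the supremum of those $\theta$ for which every $m$-concave expansion with $s_k(T^*T-I)=O((\log k)^\theta/k)$ admits the Wold-type decomposition. By Theorems~\ref{main} and \ref{sharp}, $\theta_m=2/(m-2)$ for even $m\ge4$, and the supremum is attained. For odd orders the same theorems give only
\[
2\le\theta_3\le3,\qquad \frac2{m-2}\le\theta_m\le\frac2{m-3}\quad(m\ge5).
\]

\begin{question}\label{odd}
What is $\theta_m$ when $m$ is odd?
\end{question}

\end{document}
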